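# Minimum weight subcodes of trace codes by averaging

Claude

*Autonomous unpublished manuscript*

## Introduction.

The words of the binary trace code $\mathcal C_h$ are the quadratic forms $\mathrm{Tr}(xR(x))$ on $\mathbb F_{2^m}$, where $R$ is an additive polynomial of degree at most $2^h$. A subcode whose non-zero words all have minimum weight determines generalized Hamming weights of $\mathcal C_h$. It also provides a fibre product of Artin–Schreier curves with many rational points. The main theorem of van der Geer and van der Vlugt in [G-V, Theorem (3.6)] obtains such subcodes from the solutions of a system of additive equations. Here we give a simpler proof of that theorem.

The original proof attaches to a solution the word $\sum_i\mathrm{Tr}(a_ix)\mathrm{Tr}(b_ix)$. A descent, with a change of variables at each step, shows that the $a_i$ and $b_i$ are independent. The weight is then read off from the normal forms of quadrics in characteristic 2, and a second descent gives the dimension of the subcode. This is the only earlier proof we know. The survey [G-V3, Method II] describes the same route, and the related construction for BCH codes in [B-S-T] also requires independent solutions.

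We use only that the word is not linear and vanishes on a large subspace. If we add to it the linear forms vanishing on that subspace, we get non-zero words whose *mean* weight equals the classical lower bound for the weights of $\mathcal C_h$. So each of them attains the bound. This replaces both descents, needs no normal forms, and treats odd and even $m$ together.

The count behind the mean is that of Plotkin [P]. In the theory of Boolean functions it is known as an upper bound for the nonlinearity of a function which is affine on a flat; see [Z-Z-I], and [D], [C] for the case of equality. Our contribution is to observe that this case of equality yields the theorem. Two ingredients are shared with the original proof, namely the weight bound and an expansion of a product of traces. We prove both in full.

Section 1 introduces the codes and the weight bound, and Section 2 proves the theorem. The rest is not needed for that proof: Section 3 recovers the dimension formula of [G-V], and Section 4 gives the consequences for codes and curves, with an example.

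## §1. Trace codes and a bound for their weights.

Let $q=2^m$ and let $\mathrm{Tr}$ be the trace from $\mathbb F_q$ to $\mathbb F_2$. Linearity and dimension always refer to $\mathbb F_2$. For an integer $h$ with $0<h<m/2$, the code $\mathcal C_h$ consists of the functions
$$
Q(x)=\mathrm{Tr}(xR(x)),\qquad R(x)=\sum_{j=0}^h c_jx^{2^j},\quad c_j\in\mathbb F_q .
$$
The weight $w(Q)$ is the number of $x\in\mathbb F_q$ with $Q(x)=1$. Since $Q(0)=0$, it makes no difference that [G-V] omits the coordinate $x=0$. A *minimum weight subcode* is a subcode whose non-zero words all have the minimum weight of $\mathcal C_h$.

The map $a\mapsto \mathrm{Tr}(ax)$ identifies $\mathbb F_q$ with the space of linear forms on $\mathbb F_q$. All these forms lie in $\mathcal C_h$, because $\mathrm{Tr}(ax)=\mathrm{Tr}(a^2x^2)$. We put
$$
M=\lceil m/2\rceil-h,\qquad d=(q-2^{m-M})/2 .
$$
The following bound is classical ([B], [K]; see also [G-V1]), as is its proof by squaring a character sum.

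**(1.1) Proposition.** *Every non-zero word $Q$ of $\mathcal C_h$ has weight at least $d$.*

*Proof.* If $c_1=\dots=c_h=0$, then $Q$ is linear and has weight $q/2$. Otherwise
$$
P(y)=\sum_{j=1}^h\bigl(c_j^{2^h}y^{2^{h+j}}+(c_jy)^{2^{h-j}}\bigr)
$$
is a non-zero additive polynomial, so its zeros in $\mathbb F_q$ form a subspace $W$ with $\#W\le 2^{2h}$. As $\mathrm{Tr}(z^2)=\mathrm{Tr}(z)$, we have
$$
Q(x+y)+Q(x)=Q(y)+\mathrm{Tr}\bigl(x^{2^h}P(y)\bigr).
$$
In particular $Q$ is linear on $W$. For the integer $\sigma=\sum_x(-1)^{Q(x)}=q-2w(Q)$ we find
$$
\sigma^2=\sum_{x,y}(-1)^{Q(x+y)+Q(x)}=q\sum_{y\in W}(-1)^{Q(y)}\in\{0,\ q\cdot\#W\}.
$$
Thus $|\sigma|$ is zero or a power of 2 not exceeding $2^{h+m/2}$. Hence $\sigma\le 2^{h+\lfloor m/2\rfloor}=2^{m-M}$. $\square$

## §2. The construction of minimum weight subcodes.

We begin with the averaging argument.

**(2.1) Proposition.** *Suppose that $Q\in\mathcal C_h$ is not linear and vanishes on a subspace $U\subset\mathbb F_q$ of codimension $k$. Then $k\ge M$, and if $k=M$ then $w(Q)=d$.*

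*Proof.* Let $\ell$ run through the $2^k$ linear forms vanishing on $U$. At a point of $U$ all the words $Q+\ell$ vanish. At a point $x\notin U$ exactly half of them do, since $\ell\mapsto\ell(x)$ is a non-zero linear map. So their mean weight is $(q-2^{m-k})/2$.

None of these words is zero, hence each has weight at least $d=(q-2^{m-M})/2$. This forces $k\ge M$. For $k=M$ it forces all of them, including $Q$, to have weight $d$. $\square$

Now fix independent elements $a_1,\dots,a_M$ of $\mathbb F_q$, and call their span $A$. Let $S$ be the vector space of solutions $b=(b_1,\dots,b_M)\in\mathbb F_q^M$ of
$$
\sum_{i=1}^M\bigl(a_i^{2^j}b_i+a_ib_i^{2^j}\bigr)=0\qquad (h<j\le m/2), \tag{1}
$$
and let $V=\{b_1: b\in S\}$. This is the system (7) of [G-V] for odd $m$, and the system (18) for even $m$. We need not assume that $a_1=1$ or that the system is non-empty. Put
$$
Q_b(x)=\sum_{i=1}^M\mathrm{Tr}(a_ix)\,\mathrm{Tr}(b_ix).
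$$
The next computation is that of [G-V, (3.2) and (5.1)].

**(2.2) Proposition.** *If $b\in S$, then $Q_b\in\mathcal C_h$.*

*Proof.* With $u_j=\sum_i a_i^{2^j}b_i$ we have
$$
Q_b(x)=\sum_{i=1}^M\mathrm{Tr}\bigl(b_ix\,\mathrm{Tr}(a_ix)\bigr)=\sum_{j=0}^{m-1}\mathrm{Tr}\bigl(u_jx^{2^j+1}\bigr).
$$
For $0<j<m/2$ the terms $j$ and $m-j$ add up to $\mathrm{Tr}\bigl((u_j+u_{m-j}^{2^j})x^{2^j+1}\bigr)$. The coefficient here is the left side of (1), so it vanishes for $j>h$. For even $m$, the equation with $j=m/2$ says that $u_{m/2}\in\mathbb F_{\sqrt q}$. Then $u_{m/2}x^{\sqrt q+1}$ lies in $\mathbb F_{\sqrt q}$, where $\mathrm{Tr}$ vanishes. Only terms with $j\le h$ remain. $\square$

We can now prove Theorem (3.6) of [G-V], together with its analogue for even $m$ from [G-V, §5].

**(2.3) Theorem** (van der Geer–van der Vlugt). *Suppose that $r=\dim V-M$ is positive. Then $\mathcal C_h$ has minimum weight $d$ and contains an $r$-dimensional minimum weight subcode.*

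*Proof.* Every $Q_b$ vanishes on the subspace
$$
U=\{x:\mathrm{Tr}(a_1x)=\dots=\mathrm{Tr}(a_Mx)=0\}
$$
of codimension $M$. On the coset of $U$ where $\mathrm{Tr}(a_1x)=1$ and $\mathrm{Tr}(a_ix)=0$ for $i>1$, it equals $\mathrm{Tr}(b_1x)$. If $b_1\notin A$, this is not constant on the coset, whereas a linear form vanishing on $U$ would be. So $Q_b$ is not linear. By (2.2) and (2.1), every $b\in S$ with $b_1\notin A$ therefore gives a word $Q_b\in\mathcal C_h$ of weight $d$.

Since $\dim V=M+r$, there are $r$ solutions whose first coordinates are independent modulo $A$. The linear map $b\mapsto Q_b$ sends each non-zero element of their span to a word of weight $d$. The image of this span is thus a subcode of dimension $r$, and by (1.1) it is a minimum weight subcode. $\square$

**(2.4) Remark.** The independence statement [G-V, (3.5)], on which the original proof rests, also follows from (2.1). Let $b\in S$ with $b_1\notin A$, and suppose that $a=\sum\varepsilon_ib_i$ lies in $A$ for some non-zero $\varepsilon\in\mathbb F_2^M$. The non-linear word $Q_b(x)+\mathrm{Tr}(ax)$ then vanishes on $U$ and on the coset where $\mathrm{Tr}(a_ix)=\varepsilon_i$ for all $i$. Their union is a subspace of codimension $M-1$, which (2.1) excludes. So $a_1,\dots,a_M,b_1,\dots,b_M$ are independent.

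## §3. The dimension of the subcodes.

To apply the theorem one needs $\dim V$. The formula of [G-V, (3.7) and (3.8)] is another consequence of (2.1).

**(3.1) Proposition.** *We have $\dim V=\dim S-\binom M2$.*

*Proof.* We determine the kernel of the projection $S\to V$. Extend the $a_i$ to a basis $a_1,\dots,a_m$ of $\mathbb F_q$ and use the coordinates $X_k=\mathrm{Tr}(a_kx)$. Write a vector $b\in\mathbb F_q^M$ with $b_1=0$ as $b_i=\sum_k\beta_{ik}a_k$, where $\beta$ is a binary $m\times m$ matrix which is zero outside the rows $2,\dots,M$. Then $Q_b=\sum_{i,k}\beta_{ik}X_iX_k$, and this function is linear precisely when $\beta$ is symmetric.

If $b\in S$, then $Q_b$ is a word vanishing on the subspace $X_2=\dots=X_M=0$ of codimension $M-1$. By (2.1) it is linear, so $\beta$ is symmetric. Conversely, for symmetric $\beta$ the left side of (1) is
$$
\sum_{i,k}(\beta_{ik}+\beta_{ki})\,a_i^{2^j}a_k=0 .
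$$
So the kernel is the space of symmetric matrices with rows and columns indexed by $2,\dots,M$. It has dimension $\binom M2$. $\square$

**(3.2) Corollary.** *In Theorem (2.3) we have $r=\dim S-\binom{M+1}2$. Moreover $\dim S\ge m$ for odd $m$, and $\dim S\ge m/2$ for even $m$.*

*Proof.* The formula follows from (3.1). The $M-1$ equations of (1) with $j<m/2$ impose at most $m(M-1)$ linear conditions on a space of dimension $mM$. For even $m$ there is one more equation. Its left side takes values in $\mathbb F_{\sqrt q}$, so it imposes at most $m/2$ conditions. $\square$

## §4. Generalized Hamming weights and curves.

The applications are obtained as in [G-V, §4]. The generalized Hamming weight $d_s(\mathcal C_h)$ is the smallest size of the support of an $s$-dimensional subcode.

**(4.1) Corollary.** *Suppose that $\mathcal C_h$ has an $r$-dimensional subcode whose non-zero words have weight $d$, and let $1\le s\le r$. Then*
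$$
d_s(\mathcal C_h)=(2^s-1)\,d/2^{s-1},
$$
*and there is a curve over $\mathbb F_q$ of genus $(2^s-1)2^{h-1}$ with $q+1+(2^s-1)2^{m-M}$ rational points.*

*Proof.* The support of an $s$-dimensional subcode $\mathcal D$ has size $2^{1-s}\sum_{Q\in\mathcal D}w(Q)$. Together with (1.1) this gives $d_s$.

Let $R_1,\dots,R_s$ represent independent words of the given subcode. Each non-zero $R$ in their span has degree $2^h$. Otherwise its word would have weight greater than $d$, by (1.1) for $h-1$, or by linearity if $h=1$. So the smooth projective curve $C_R$ given by $y^2+y=xR(x)$ has genus $2^{h-1}$, and it has $2(q-d)+1=q+1+2^{m-M}$ rational points.

Take the normalized fibre product $C$ of the $C_{R_i}$ over the $x$-line. By [G-V2], its genus and its trace of Frobenius $q+1-\#C(\mathbb F_q)$ are the sums of those of the $2^s-1$ curves $C_R$. $\square$

Proposition (2.1) can also be applied without solving (1). We illustrate this by extending the use of a subfield in [G-V, Example (4.5)], which is the case $m=9$, $M=3$.

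**(4.2) Example.** Let $m=2k+1$ and suppose that $M$ divides $m$. Note that $h=k+1-M$. Let $T$ be the trace from $\mathbb F_q$ to $\mathbb F_{2^M}$; its kernel $U$ has codimension $M$. For $t\in\mathbb F_q$ the function
$$
F_t(x)=\mathrm{Tr}\bigl(t\,(x^{2^k}T(x)+x\,T(x)^{2^k})\bigr)
$$
vanishes on $U$. When we expand $T$, the two terms $x^{2^k+1}$ cancel. Every other monomial is conjugate to some $x^{2^j+1}$ with $0\le j<m$, $j\equiv k \pmod M$ and $j\ne k$. For such $j$ we have $j\le k-M<h$ or $m-j\le h$. Hence $F_t\in\mathcal C_h$.

Since $T(1)=1$, we have $F_t(1+u)=\mathrm{Tr}\bigl(t(u^{2^k}+u)\bigr)$ for $u\in U$. The map $u\mapsto u^{2^k}+u$ permutes $U$, because $\gcd(k,m)=1$ and $1\notin U$. The form $\mathrm{Tr}(tx)$ vanishes on $U$ only for $t\in\mathbb F_{2^M}$. For all other $t$ the word $F_t$ is therefore non-constant on $1+U$, hence not linear, and it has weight $d$ by (2.1).

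Letting $t$ run through a complement of $\mathbb F_{2^M}$, we obtain a minimum weight subcode of dimension $m-M$. No larger one exists, since by (4.1) the number $2^{r-1}$ must divide $d=2^{m-M-1}(2^M-1)$.
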